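\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\tr{{\rm tr}}
\def\vol{{\rm vol}}
\def\cL{\mathcal{L}}
\def\cF{\mathcal{F}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\bF{\mathbb{F}}

\begin{document}

\title{Dynamical parameters and membranes in\\ $\mathcal{N}=2$ supersymmetry and supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a single $\mathcal{N}=2$ supersymmetric Lagrangian for $N$ abelian vector multiplets with arbitrary prepotential, in which all $6N$ electric and magnetic Fayet--Iliopoulos parameters are integration constants of gauge three-forms. For electric parameters we extend the mechanism to off-shell $\mathcal{N}=2$ supergravity. We construct the membranes across which the parameters jump and prove their $\kappa$-symmetry, to all orders in the fermions, in off-shell backgrounds of conformal supergravity with vector and tensor multiplets. As an application, we show that two sets of parameters of the rigid theory are joined by a chain of these membranes if and only if they have the same $\vec E_\Lambda\times\vec M^\Lambda$, the quantity that controls partial supersymmetry breaking.
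\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction and motivation}

A gauge three-form in four dimensions turns a coupling constant into a constant of integration. The constant can then change, because it jumps across membranes charged under the three-form \cite{BT}. In $\mathcal{N}=1$ theories both halves of this mechanism are understood. Three-form multiplets \cite{Gates} generate superpotentials \cite{FLMS,LMMS} and Fayet--Iliopoulos terms \cite{CL,CFT}, in global and local supersymmetry, and they couple to $\kappa$-symmetric membranes \cite{OW,BFLMS,CFT}.

Less is known for $\mathcal{N}=2$. The rigid theory of $N$ abelian vector multiplets has $6N$ parameters that affect its dynamics, the electric and magnetic triplets $\vec E_\Lambda$ and $\vec M^\Lambda$ \cite{APT,IZ,AJL}. Cribiori and Lanza \cite{CL} gave them a dynamical origin in two steps, working mostly in $\mathcal{N}=1$ superspace. The magnetic parameters are generated first, and they remain as explicit constants in the Lagrangian that generates the electric ones. The authors remark that the steps can be merged, but the Lagrangian without parameters that they exhibit requires a homogeneous prepotential of degree two and yields $3N$ constants. For $N>1$ this is not the general case, since $\rm SU(2)_R$ removes only three of the $6N$. Local supersymmetry and membranes were left open in \cite{CL}.

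There are two other closely related lines of work. Hasler \cite{Hasler} and Butter, Kuzenko and Novak \cite{BKN} obtained a variant \emph{tensor} multiplet with one three-form, and \cite{BKN} gives the super four-form of the vector--tensor coupling, on which we build. H\"ubscher, Ort\'in and Shahbazi \cite{HOS} found the on-shell hierarchy of forms of \emph{pure} $\mathcal{N}=2$ supergravity, with candidates for the bosonic part of the brane actions; see also \cite{BRR}. We know of no complete $\kappa$-symmetric action for membranes that change $\mathcal{N}=2$ Fayet--Iliopoulos parameters.

In this work we remove the restrictions of \cite{CL} and address both of its open problems.
\begin{enumerate}
\item In global supersymmetry, one Lagrangian generates all $6N$ parameters for any prepotential. We prove its invariance under all eight supersymmetries (Section~\ref{sec:rigid}).
\item In supergravity, off-shell variant vector multiplets generate the electric gaugings, for any action (Section~\ref{sec:sugra}).
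\item The membranes charged under the three-forms have a Born--Infeld action with a Chern--Simons term. It is $\kappa$-symmetric without use of the bulk field equations, whenever a single Bianchi identity holds (Section~\ref{sec:mem}).
\item In the rigid theory, $\vec E_\Lambda\times\vec M^\Lambda$ is a complete invariant of the parameters under crossing these membranes (Section~\ref{sec:pb}).
\end{enumerate}
The first result uses the device of promoting a constant to a field with a three-form multiplier, which we take from \cite{BKVP}. The membrane is modelled on the D2-brane of massive type IIA supergravity \cite{Dbranes,BCT}. The whole discussion is classical and local in spacetime.

\section{Superforms in $\mathcal{N}=2$ supersymmetry}
\label{sec:forms}

We first recall how vector and tensor multiplets are encoded in superforms. We then construct the four-form that will serve as the field strength of our three-forms, allowing for magnetic parameters.

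\subsection{Superspace}

Forms are graded by total parity: the vielbein $e^a$, the operator $d$ and fermionic fields are odd, while the spinor vielbein $\psi$ is even. Complex conjugation does not reverse products, and wedge signs are omitted. The metric is mostly plus, $\vol=e^0e^1e^2e^3$ and $\vol_a=\partial\vol/\partial e^a$. A vertical bar denotes restriction to spacetime.

We regard $\psi$ as a complex $2\times2$ matrix, with $\rm SL(2,\mathbb{C})$ acting on the left and $\rm SU(2)_R$ on the right. A tilde denotes the adjugate, $\tilde\psi\psi=\det\psi$. With $\sigma^a=(1,\vec\sigma)$, we write $\hat e=e^0+e^x\sigma_x$ and $\tilde e=e^0-e^x\sigma_x$, and similarly for any vector. For a triplet, $\hat G=\vec G\cdot\vec\sigma$. We need the bilinears
\begin{equation}
\label{bil}
\begin{gathered}
v^a=\tfrac12\tr(\psi^\dagger\sigma^a\psi)\,,\qquad s=\det\psi\,,\qquad
u_x=-\tfrac12\tr(\psi^\dagger\tilde e\,\psi\sigma_x)\,,\\
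\Phi_x=-\tfrac14\tr(\tilde\psi\,\hat e\tilde e\,\psi\sigma_x)\,,\qquad
w_x=-\tfrac12\tr(\psi^\dagger\sigma^a\psi\sigma_x)\,\vol_a\,.
\end{gathered}
\end{equation}

Off-shell conformal supergravity is described by the superspace of \cite{Howe}. In that superspace the dimension-zero torsion is the flat one, $de^a=v^a+\dots$, and all torsions of dimension $1/2$ vanish. Let $\omega_{p,r}$ be the part of a form with $p$ factors of $e$ and $r$ factors of $\psi,\bar\psi$. On forms invariant under the structure group we then have
\begin{equation}
d=t+\nabla+\dots\,,\qquad t=v^a\frac{\partial}{\partial e^a}\,.
\end{equation}
Here $t$ has bidegree $(-1,2)$. The operator $\nabla$ has bidegree $(0,1)$ and is the spinor covariant derivative of the coefficient superfields. The remaining terms raise $p$. In particular, the component of lowest $p$ of a closed form is annihilated by $t$. This decomposition is standard, see for example \cite{BH}.

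At $\psi=1$, with $\omega_x=\frac12\epsilon_{xyz}e^ye^z$, the bilinears are
\begin{equation}
\label{at1}
v=(1,\vec0)\,,\quad s=1\,,\quad u_x=e^x\,,\quad \Phi_x=e^0e^x+i\omega_x\,,\quad w_x=e^0\omega_x\,.
\end{equation}
Every invertible $\psi$ is brought to $1$ by a Lorentz transformation and a complex rescaling. Covariant homogeneous identities can therefore be checked at this point, and we find
\begin{equation}
\label{fierz}
t\,u_x=0\,,\qquad t\,\Phi_x=s\,u_x\,,\qquad t\,w_x=\tfrac12\epsilon_{xyz}u_yu_z\,.
\end{equation}

We also need one fact about the cohomology of $t$, which was computed in \cite{Brandt}.

\medskip
\noindent\textbf{Lemma.} \emph{If $p\geq2$ and $t\,\omega_{p,r}=0$, then $\omega_{p,r}=t\,\eta_{p+1,r-2}$ for some $\eta$. In particular $\omega_{p,r}=0$ if moreover $p=4$ or $r\leq1$.}
\medskip

Here is a short proof. The operator $t$ is the Koszul differential of the four polynomials $v^a$. Their zero set is $\psi\psi^\dagger=0$, with $\psi$ and $\psi^\dagger$ independent matrices. Its components have ranks $(2,0)$, $(0,2)$, $(1,1)$ and dimensions $4$, $4$, $5$. The ideal thus has codimension, and hence grade, three. By \cite[Theorem 1.6.17]{BrH} the Koszul homology vanishes for $p>4-3$.

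\subsection{Tensor and vector multiplets}

A tensor multiplet with real triplet $\vec G$ is a closed three-form with
\begin{equation}
\label{H}
H_{0,3}=0\,,\qquad H_{1,2}=\vec G\cdot\vec u\,.
\end{equation}
A vector multiplet with chiral field strength $Z$ is a closed real two-form with
\begin{equation}
\label{F02}
\bF_{0,2}=\Re(\bar Zs)\,.
\end{equation}
Both forms are super-Weyl invariant, with $\vec G$ and $Z$ of weights two and one \cite{BN}. We call the vector multiplet \emph{deformed} if \eqref{F02} holds and $d\bF=H'$, where $H'$ is a tensor multiplet.

In flat superspace any constant $\vec G$ gives a tensor multiplet $H=\vec G\cdot\vec u$. Moreover any chiral superfield $Z$ gives a deformed vector multiplet. Its components are defined by
\begin{equation}
\label{comp}
\nabla Z=\tr(\tilde\psi\lambda)\,,\qquad
\nabla\lambda=\tfrac i2\,\psi\hat Y+\phi\,\psi-\tfrac12\tilde\sigma^a\tilde\psi^\dagger\partial_aZ\,,
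\end{equation}
where $\lambda$ is an odd matrix, $\vec Y$ is a complex triplet and $\phi$ is traceless. Replacing $\psi$ by an odd parameter $\epsilon$ gives the supersymmetry transformations. Appendix~\ref{app:flat} shows that the triplet of $d\bF$ is $\Im\vec Y$. A magnetic Fayet--Iliopoulos parameter is a constant value of this triplet.

\subsection{The four-form}
\label{sec:four}

Let $H$ and $H'=d\bF$ have triplets $\vec G$ and $\vec K$. We claim that \emph{in any background there are unique forms $\Xi=\Xi_{3,2}+\Xi_{4,1}$ and $\Sigma=\Sigma_{2,2}+\Sigma_{3,1}+\Sigma_{4,0}$ such that}
\begin{align}
\Xi_{3,2}&=(\vec K\times\vec G)\cdot\vec w\,, & d\Xi&=H'H\,,\label{Xi}\\
\Sigma_{2,2}&=\Re(\bar Z\,\vec G\cdot\vec\Phi)\,, & d\Sigma&=\bF H-\Xi\,.\label{Sigma}
\end{align}
For $H'=0$ this is the four-form of \cite{BKN}.

By \eqref{fierz}, the closed form $H'H-d\Xi_{3,2}$ starts at bidegree $(3,3)$. By the Lemma this component equals $t\,\Xi_{4,1}$ for some $\Xi_{4,1}$. After subtracting $d\Xi_{4,1}$ we are left with a closed form of bidegree $(4,2)$, which vanishes. This proves \eqref{Xi}.

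Next, $\bF H-\Xi-d\Sigma_{2,2}$ is closed, and by \eqref{fierz} it starts at $(2,3)$. Two applications of the Lemma give $\Sigma_{3,1}$ and $\Sigma_{4,0}$. The remainder has bidegree $(4,1)$ and vanishes. This proves \eqref{Sigma}.

The difference of two solutions is closed and has only components with $p\geq3$ and $r\leq1$, so it is zero. Uniqueness implies that $\Xi$ and $\Sigma$ are super-Weyl invariant, because these transformations never lower $p$ and the leading components have weight zero. It also implies, for constant $k$,
\begin{equation}
\label{BI}
d\bF=kH\qquad\Longrightarrow\qquad \Xi=0\,,\quad d\Sigma=\bF H\,.
\end{equation}

In flat superspace with constant $\vec G$ we write $\Sigma=\vec G\cdot\vec\Sigma$. Appendix~\ref{app:flat} gives
\begin{equation}
\label{flatS}
\vec\Sigma=\Re(\bar Z\vec\Phi)-\Im\tr(\psi^\dagger\sigma^a\lambda\,\vec\sigma)\,\vol_a+\Re\vec Y\,\vol\,.
\end{equation}

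\section{Three-forms in $\mathcal{N}=2$ global supersymmetry}
\label{sec:rigid}

\subsection{Structure of the Lagrangian}

Consider $N$ vector multiplets $X^\Lambda$ with a holomorphic prepotential $F(X)$. We write $F_{\Lambda\Sigma}=\cR_{\Lambda\Sigma}+i\cN_{\Lambda\Sigma}$ and assume only that the kinetic matrix $\cN_{\Lambda\Sigma}$ is positive definite. The chiral superfields $\cV=(X^\Lambda,F_\Lambda)$ and the real parameters $\vec P=(\vec M^\Lambda,\vec E_\Lambda)$ are symplectic vectors, with product $\langle a,b\rangle=a_\Lambda b^\Lambda-a^\Lambda b_\Lambda$. When both entries are triplets, their scalar product is understood. The components \eqref{comp} of $F_\Lambda$ are
\begin{equation}
\lambda_\Lambda=F_{\Lambda\Sigma}\lambda^\Sigma\,,\qquad
\vec Y_\Lambda=F_{\Lambda\Sigma}\vec Y^\Sigma+\vec\jmath_\Lambda\,,\qquad
\hat\jmath_\Lambda=-iF_{\Lambda\Sigma\Gamma}\tilde\lambda^\Sigma\lambda^\Gamma\,.
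\end{equation}

The Lagrangian of \cite{APT} is the chiral integral of $F$ plus an electric term,
\begin{equation}
\label{LP}
\begin{gathered}
\cL_P=\cL_0+\Im\Big(\tfrac12F_{\Lambda\Sigma}\vec Y^\Lambda\cdot\vec Y^\Sigma+\vec\jmath_\Lambda\cdot\vec Y^\Lambda\Big)-\vec E_\Lambda\cdot\vec D^\Lambda\,,\\
\vec Y^\Lambda=\vec D^\Lambda+i\vec M^\Lambda\,.
\end{gathered}
\end{equation}
Here $\vec D^\Lambda$ are real auxiliary fields and $\cL_0$ is the ungauged Lagrangian at $\vec Y^\Lambda=0$. For constant $\vec P$, the action is invariant under the usual off-shell transformations, with the complex $\vec Y^\Lambda$ in $\delta\lambda^\Lambda$ \cite{APT,IZ}. Define, for both upper and lower symplectic components,
\begin{equation}
\label{Theta}
\vec\Theta^a=-\Im\tr(\epsilon^\dagger\sigma^a\lambda\,\vec\sigma)\,.
\end{equation}
Then $\delta\vec D^\Lambda=\partial_a\vec\Theta^{a\Lambda}$, which is the $(4,1)$ component of \eqref{Sigma}. The equation of $\vec D^\Lambda$ is $\Im\vec Y_\Lambda=\vec E_\Lambda$, and the potential is\footnote{Our $\vec M$ and $\vec E$ are $\sqrt2\,\vec M$ and $-\sqrt2\,\Re\vec E$ of \cite{CL}. The parameter $\Im\vec E$ of that paper only adds a constant to the Lagrangian.}
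\begin{equation}
\label{V}
V=\tfrac12\cN^{\Lambda\Sigma}\big(\vec E_\Lambda-F_{\Lambda\Gamma}\vec M^\Gamma\big)\cdot\big(\vec E_\Sigma-\bar F_{\Sigma\Delta}\vec M^\Delta\big)\,.
\end{equation}

\subsection{Generating all the parameters at once}

On shell the imaginary parts of $(\vec Y^\Lambda,\vec Y_\Lambda)$ are the parameters. In view of \eqref{flatS}, the real parts should become field strengths. We therefore introduce $6N$ real three-forms $\vec C=(\vec C^\Lambda,\vec C_\Lambda)$, with $d\vec C=\vec f\,\vol$. We let $\vec P$ be an arbitrary function of spacetime and consider the parent Lagrangian
\begin{equation}
\label{parent}
\cL=\cL_P+\langle\vec P,\vec f\,\rangle+\cL_{\rm bd}\,,\qquad \cL_{\rm bd}\,\vol=-d\langle\vec P,\vec C\rangle\,.
\end{equation}
The boundary term allows $\vec C$ to be varied freely at the boundary.

The equation of $\vec C$ says that $\vec P$ is constant, and \eqref{parent} then reduces to \eqref{LP}. The equations of $\vec E$ and $\vec M$ are
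\begin{equation}
\label{fY}
\vec f^\Lambda=\Re\vec Y^\Lambda\,,\qquad \vec f_\Lambda=\Re\vec Y_\Lambda\,.
\end{equation}
They determine $\vec C$ up to gauge transformations and put no condition on the other fields. The solutions of \eqref{parent} are therefore exactly those of \eqref{LP}, for all values of the $6N$ constants.

Alternatively, we can eliminate $\vec D$, $\vec M$ and $\vec E$ by their algebraic equations. These give $\vec D^\Lambda=\vec f^\Lambda$ and
\begin{equation}
\label{Psol}
\begin{aligned}
\vec M^\Lambda&=\cN^{\Lambda\Sigma}\big(\cR_{\Sigma\Gamma}\vec f^\Gamma+\Re\vec\jmath_\Sigma-\vec f_\Sigma\big)\,,\\
\vec E_\Lambda&=\cN_{\Lambda\Sigma}\vec f^\Sigma+\cR_{\Lambda\Sigma}\vec M^\Sigma+\Im\vec\jmath_\Lambda\,.
\end{aligned}
\end{equation}
The result is the three-form Lagrangian
\begin{equation}
\label{L3}
\begin{aligned}
\cL={}&\cL_0+\tfrac12\cN_{\Lambda\Sigma}\vec f^\Lambda\cdot\vec f^\Sigma+\Im\vec\jmath_\Lambda\cdot\vec f^\Lambda+\cL_{\rm bd}\\
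&+\tfrac12\cN^{\Lambda\Sigma}\big(\vec f_\Lambda-\cR_{\Lambda\Gamma}\vec f^\Gamma-\Re\vec\jmath_\Lambda\big)\cdot\big(\vec f_\Sigma-\cR_{\Sigma\Delta}\vec f^\Delta-\Re\vec\jmath_\Sigma\big)\,.
\end{aligned}
\end{equation}

\subsection{Supersymmetry}

We now show that \eqref{parent} is invariant, up to a total derivative, if the transformations of \eqref{LP} are supplemented by
\begin{equation}
\label{dC}
\delta\vec P=0\,,\qquad \delta\vec C=\vec\Theta^a\,\vol_a\,.
\end{equation}
The second rule is the one dictated by the superform \eqref{flatS}.

Vary $\cL_P$ with a spacetime-dependent $\vec P$, and integrate by parts until no derivative acts on $\vec M$ or $\vec D$. The terms independent of $\vec P$ are a total derivative. The terms quadratic in $\vec M$ are linear in the fermions and contain no derivatives. They are a total derivative for constant $\vec M$, so they vanish. We are left with
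\begin{equation}
\delta\cL_P\simeq-\vec E_\Lambda\cdot\partial_a\vec\Theta^{a\Lambda}+\vec M^\Lambda\cdot\vec U_\Lambda\,,
\end{equation}
where $\vec U_\Lambda$ is a total derivative, again by invariance for constant $\vec M$.

Let $\vec\tau^\Lambda=\tr(\epsilon^\dagger\sigma^a\partial_a\lambda^\Lambda\vec\sigma)$, so that $\delta\vec D^\Lambda=-\Im\vec\tau^\Lambda$. The terms containing both $\vec Y$ and a differentiated fermion have two sources. The variation of $\vec D$ gives
\begin{equation}
-\big(\cN_{\Lambda\Sigma}\vec D^\Lambda+\cR_{\Lambda\Sigma}\vec M^\Lambda\big)\cdot\Im\vec\tau^\Sigma\,.
\end{equation}
The variation $\delta\lambda=\frac i2\epsilon\hat Y$ in the fermion kinetic term gives
\begin{equation}
\cN_{\Lambda\Sigma}\,\Re\big[\gamma\,(\vec D^\Lambda-i\vec M^\Lambda)\cdot\vec\tau^\Sigma\big]
\end{equation}
with a numerical constant $\gamma$. The terms in $\vec D$ must cancel, since the ungauged theory is supersymmetric, and so $\gamma=-i$. The part of $\vec U_\Lambda$ with a differentiated fermion is then
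\begin{equation}
-\cR_{\Lambda\Sigma}\Im\vec\tau^\Sigma-\cN_{\Lambda\Sigma}\Re\vec\tau^\Sigma=-\Im\big(F_{\Lambda\Sigma}\vec\tau^\Sigma\big)\,,
\end{equation}
which agrees with the corresponding part of $\partial_a\vec\Theta^a_\Lambda$.

The difference $\vec U_\Lambda-\partial_a\vec\Theta^a_\Lambda$ is thus a total derivative with no differentiated fermions. Its Euler--Lagrange derivatives with respect to the fermions vanish and are ordinary partial derivatives, so it does not depend on the fermions. Being odd in them, it is zero. Hence $\delta\cL_P\simeq-\langle\vec P,\partial_a\vec\Theta^a\rangle$, which is cancelled by \eqref{dC}. Eliminating auxiliary fields preserves the invariance, so \eqref{L3} is supersymmetric too.

\subsubsection*{Summary of the results}

\emph{For every prepotential with $\cN_{\Lambda\Sigma}>0$, the Lagrangian \eqref{L3} is $\mathcal{N}=2$ supersymmetric and contains no Fayet--Iliopoulos parameters. Its three-form equations set the $6N$ quantities \eqref{Psol} equal to arbitrary constants, and its other equations are those of \eqref{LP}.} By \eqref{fY}, the algebra closes on shell on $d\vec C$, and hence on $\vec C$ up to gauge transformations.

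\section{Three-forms in $\mathcal{N}=2$ supergravity}
\label{sec:sugra}

In supergravity, constant triplets are replaced by tensor multiplets. Take ordinary abelian vector multiplets $\bF^\Lambda=dA^\Lambda$ and tensor multiplets $H^I=dB^I$, with $I=1,\dots,n_T$. We assume that the $\vec G^I$ are linearly independent at each point, so that $n_T\leq3$. For $n_T=1$ this is the usual condition $\vec G\neq0$ on the tensor compensator \cite{dWPVP}.

Let $\Sigma^{\Lambda I}$ be the four-form of Section~\ref{sec:four} built from $\bF^\Lambda$ and $H^I$. By \eqref{BI}, the form
\begin{equation}
J^{\Lambda I}=\Sigma^{\Lambda I}-dA^\Lambda B^I
\end{equation}
is closed. Up to normalization and an exact form, its restriction to spacetime is the standard vector--tensor invariant \cite{BKN}. It has the structure
\begin{equation}
\label{Jbar}
J^{\Lambda I}\big|=\big(\vec G^I\cdot\vec Y^\Lambda+\varrho^{\Lambda I}\big)\vol\,,
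\end{equation}
where $\varrho^{\Lambda I}$ does not contain $\vec Y$. This follows from eq.~(3.24) of \cite{BKN}, and \eqref{flatS} fixes the coefficient of the first term.

Let $S$ be any invariant off-shell action for the Weyl multiplet, these multiplets and possibly others. Its gauged version is
\begin{equation}
\label{SE}
S_E=S-E_{\Lambda I}\int J^{\Lambda I}\big|
\end{equation}
with constant $E_{\Lambda I}$. For $n_T=1$ and the standard two-derivative action, this is Fayet--Iliopoulos gauged supergravity.

We define the \emph{variant vector multiplets} by
\begin{equation}
\label{variant}
J^{\Lambda I}\big|=dC^{\Lambda I}\equiv f^{\Lambda I}\vol\,,\qquad\text{that is}\qquad
\vec G^I\cdot\vec Y^\Lambda=f^{\Lambda I}-\varrho^{\Lambda I}\,.
\end{equation}
This is an algebraic substitution for $n_T$ components of each $\vec Y^\Lambda$, and it constrains no other field. In \cite{Hasler,BKN} one condition of this type is solved for an auxiliary field of the tensor multiplet. Solving it for $\vec Y$ provides a three-form for each gauging parameter, for any number of vector multiplets.

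The local supersymmetry and gauge transformations of the three-forms are
\begin{equation}
\label{dCloc}
\delta C^{\Lambda I}=\iota_\epsilon J^{\Lambda I}\big|-dA^\Lambda\,\beta^I_1+d\beta_2^{\Lambda I}\,,
\end{equation}
where $\epsilon$ is the superdiffeomorphism and $\beta_1^I$ is the gauge parameter in $\delta B^I=d\beta_1^I$. Since $dJ=0$, they preserve \eqref{variant}.

They also close off shell. Superspace retracts onto spacetime, so $C^{\Lambda I}$ extends to a super three-form with $dC^{\Lambda I}=J^{\Lambda I}$, uniquely up to an exact form that vanishes on spacetime. Superdiffeomorphisms act on this extension by the Lie derivative $\iota_\epsilon J+d\iota_\epsilon C$, which is \eqref{dCloc} up to a gauge transformation. Lie derivatives and gauge transformations close without any field equation.

Substituting \eqref{variant} in $S$ therefore gives a locally supersymmetric action $S_C$ with no gauging parameters. To compare it with \eqref{SE}, consider the parent action
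\begin{equation}
\label{parentloc}
S-\int E_{\Lambda I}\big(J^{\Lambda I}\big|-dC^{\Lambda I}\big)-\int d\big(E_{\Lambda I}C^{\Lambda I}\big)\,,
\end{equation}
in which $E_{\Lambda I}$ are fields. Their equations impose \eqref{variant}, and those of $\vec G^I\cdot\vec Y^\Lambda$ determine $E_{\Lambda I}$. Eliminating this pair gives $S_C$ with its boundary term. If we vary $C^{\Lambda I}$ instead, we get $dE_{\Lambda I}=0$ and recover \eqref{SE}.

We conclude that \emph{$S_C$ is an off-shell supergravity whose solutions are those of the gauged theories \eqref{SE}, with $E_{\Lambda I}$ as integration constants.} No restriction on the prepotential or on the number of derivatives was needed, beyond the invariance of $S$.

\section{Membranes}
\label{sec:mem}

\subsection{The action}

Consider any background of conformal supergravity with a tensor multiplet $H$ and a deformed vector multiplet $\bF$ satisfying $d\bF=kH$, for a constant $k$ which may vanish. We solve \eqref{BI} by
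\begin{equation}
\label{pot}
H=dB\,,\qquad \bF=dA+kB\,,\qquad \Sigma=dC+dA\,B+\tfrac k2B^2\,.
\end{equation}
The membrane carries a gauge field $b$ with field strength $\cF=db+B$. Pull-backs are left implicit, and $h$ is the metric induced by $e^a$. The action is
\begin{equation}
\label{Smem}
S_{\rm mem}=-\int d^3\xi\,|Z|\,|\vec G|\sqrt{-\det\Big(h+\frac{\cF}{|\vec G|}\Big)}
+\int\Big(C-b\,dA+\frac k2\,b\,db\Big)\,.
\end{equation}
We work where $Z\neq0$, $\vec G\neq0$, $h$ is Lorentzian and the argument of the square root is positive.

The first term is super-Weyl invariant, because $|Z||\vec G|$ has weight three. The second is gauge invariant up to boundary terms, because the derivative of its integrand is
\begin{equation}
\label{Omega}
\Omega=\Sigma-\bF\cF+\tfrac k2\cF^2\,.
\end{equation}

Write the first term as $-\int L$, where
\begin{equation}
L=|Z|\sqrt{\vec G^2+\tfrac12\cF_{mn}\cF^{mn}}\;\vol_h\,.
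\end{equation}
Its variation at fixed $Z$ and $\vec G$ defines two-forms $\cP_a$ and a one-form $\Pi$ by $\delta L=\delta e^a\cP_a+\delta\cF\,\Pi$. Since $L$ is covariant under linear changes of the worldvolume frame, every tangent vector $\ell$ satisfies
\begin{equation}
\label{euler}
\iota_\ell L=(\iota_\ell e^a)\,\cP_a+(\iota_\ell\cF)\,\Pi\,.
\end{equation}

Let $\nu$ be the unit normal, equal to $\partial_3$ when $\vol_h=e^0e^1e^2$. Let $\pi$ be the tangent vector obtained by raising the index of $\Pi/|Z|$. We define the antilinear map
\begin{equation}
\label{Gamma}
\Gamma\chi=\frac{Z}{|Z|}\left(\hat\pi\,\tilde\chi^\dagger-\frac{i\,\hat\nu\,\tilde\chi^\dagger\,\hat G}{\sqrt{\vec G^2+\frac12\cF_{mn}\cF^{mn}}}\right).
\end{equation}
It squares to one (Appendix~\ref{app:alg}), so four of the eight real spinor components satisfy $\Gamma\chi=\chi$.

\subsection{Kappa-symmetry}

We now prove that \emph{in every such background, on shell or not, the action \eqref{Smem} is invariant up to boundary terms under the local displacements}
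\begin{equation}
\label{kappa}
\iota_\kappa e^a=0\,,\qquad \iota_\kappa\psi=\kappa\,,\qquad \delta b=-\iota_\kappa B\,,\qquad \Gamma\kappa=\kappa\,.
\end{equation}

Under \eqref{kappa} we have $\delta\cF=\iota_\kappa H$ and, up to a Lorentz rotation, $\delta e^a=\iota_\kappa v^a$. By \eqref{pot}, the second integrand of \eqref{Smem} varies by $\iota_\kappa\Sigma-(\iota_\kappa\bF)\cF$ plus an exact form. The variation is linear and algebraic in $\kappa$. It is therefore enough to take $\kappa=\varepsilon\chi$, with $\varepsilon$ odd and $\chi$ a non-zero commuting spinor such that $\Gamma\chi=\chi$. Then
\begin{equation}
\label{dS}
\delta S_{\rm mem}=-\int\varepsilon\,\big[\,2\cQ(\chi,\psi)+\cT(\chi)\,\big]\,,
\end{equation}
where
\begin{align}
\cQ&=v^a\cP_a+H_{1,2}\,\Pi-\Sigma_{2,2}+\bF_{0,2}\,\cF\,,\label{Q}\\
\cT&=\nabla L+H_{2,1}\,\Pi-\Sigma_{3,1}+\bF_{1,1}\,\cF\,.\label{T}
\end{align}
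Here $\cQ$ is quadratic in its spinor argument and $\cQ(\chi,\psi)$ is its real polarization, while $\cT$ is linear. In $\nabla L$ the derivative acts on $Z$ and $\vec G$ only. Equation \eqref{dS} is exact in the fermions. We show that its two terms vanish separately.

\subsubsection*{First step: the algebraic term}

The form $\cQ$ contains no derivatives of the background. By Lorentz and $\rm U(2)_R$ covariance we can take $e^3=0$, $Z>0$ and $\vec G=(0,0,g)$ with $g>0$. If $\cF_{mn}\cF^{mn}>0$, we can also take $\cF=g\tan\alpha\,e^1e^2$ with $|\alpha|<\pi/2$. For
\begin{equation}
\label{eta}
\psi=\begin{pmatrix}\psi_1&\psi_2\\ \psi_3&\psi_4\end{pmatrix},\qquad
\eta_1=\bar\psi_1-ie^{i\alpha}\psi_4\,,\qquad \eta_2=\bar\psi_2-ie^{-i\alpha}\psi_3\,,
\end{equation}
the computation in Appendix~\ref{app:alg} gives
\begin{equation}
\label{Qsq}
\frac{\cQ(\psi)}{Zg}=\frac{|\eta_1|^2+|\eta_2|^2}{2\cos\alpha}\,e^1e^2+\Re(\eta_1\eta_2)\,e^0e^1+\Im(\eta_1\eta_2)\,e^0e^2\,.
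\end{equation}
The condition $\Gamma\psi=\psi$ is precisely $\eta_1=\eta_2=0$. Since \eqref{Qsq} is quadratic in the $\eta$'s,
\begin{equation}
\label{id1}
\cQ(\chi,\,\cdot\,)=0\,.
\end{equation}
The same appendix shows that $v=v(\chi)$ is tangent to the worldvolume and that
\begin{equation}
\label{id2}
\iota_v\cF=H_{1,2}(\chi)\,,\qquad \iota_v\Pi=-\bF_{0,2}(\chi)\,.
\end{equation}

The allowed values of $\cF$ form a star-shaped open set, and we have treated an open subset of it. If we write $\chi=(1+\Gamma)\chi_0$, all these statements, including $\Gamma^2=1$, are real-analytic identities in $\cF$. They therefore hold for all allowed $\cF$. By Taylor expansion they also hold when the even fields have nilpotent parts.

\subsubsection*{Second step: the term with background fermions}

The vanishing of $\cT$ follows from the first step and the Bianchi identities, without the explicit form of $H_{2,1}$, $\bF_{1,1}$ or $\Sigma_{3,1}$. From now on all spinor arguments are set equal to $\chi$. Since $v$ is tangent, $t$ becomes the worldvolume contraction $\iota_v$.

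Vary $Z$ and $\vec G$ arbitrarily, and let $\chi$ follow the eigenspace of $\Gamma$. The quantity $\cQ(\chi,\chi)$ remains zero, and by \eqref{id1} the change of $\chi$ does not contribute to first order. The variation of $\cQ$ at fixed $\chi$ thus vanishes. In particular, for the odd variation $\nabla$,
\begin{equation}
\label{nablaQ}
0=v^a\nabla\cP_a-H_{1,2}\nabla\Pi+(\nabla H_{1,2})\Pi-\nabla\Sigma_{2,2}+(\nabla\bF_{0,2})\cF\,.
\end{equation}
Applying $\nabla$ to \eqref{euler} with $\ell=v$, and then using \eqref{id2}, we get
\begin{equation}
v^a\nabla\cP_a-H_{1,2}\nabla\Pi=-\iota_v\nabla L\,.
\end{equation}
The components $(1,3)$, $(0,3)$ and $(2,3)$ of $dH=0$, $d\bF=kH$ and $d\Sigma=\bF H$ are
\begin{equation}
\begin{gathered}
\nabla H_{1,2}=-\iota_vH_{2,1}\,,\qquad \nabla\bF_{0,2}=-\iota_v\bF_{1,1}\,,\\
\nabla\Sigma_{2,2}=-\iota_v\Sigma_{3,1}+\bF_{1,1}H_{1,2}+\bF_{0,2}H_{2,1}\,.
\end{gathered}
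\end{equation}
Substituting in \eqref{nablaQ} and changing the overall sign gives
\begin{equation}
\begin{aligned}
0={}&\iota_v\nabla L-\iota_v\Sigma_{3,1}+\big[(\iota_vH_{2,1})\Pi+H_{2,1}\bF_{0,2}\big]\\
&+\big[(\iota_v\bF_{1,1})\cF+\bF_{1,1}H_{1,2}\big]\,.
\end{aligned}
\end{equation}
Now $H_{2,1}$ is odd and $\bF_{1,1}$ is even. By \eqref{id2}, the two brackets are therefore $\iota_v(H_{2,1}\Pi)$ and $\iota_v(\bF_{1,1}\cF)$. We have obtained $\iota_v\cT=0$. But $\cT$ is a top form on the worldvolume and $v^0=\frac12\tr(\chi^\dagger\chi)>0$. Hence $\cT=0$, which completes the proof.

\subsection{Charges}
\label{sec:charges}

In the supergravity of Section~\ref{sec:sugra}, choose $Z=q_\Lambda X^\Lambda$, $H=n_IH^I$ and $k=0$. The three-form in \eqref{Smem} is then $q_\Lambda n_IC^{\Lambda I}$. No bulk equation was used above, so \emph{the interacting system $S_C+S_{\rm mem}$ is both locally supersymmetric and $\kappa$-symmetric.} By \eqref{parentloc}, the gauging parameters jump across the membrane by $\Delta E_{\Lambda I}=q_\Lambda n_I$, for a suitable orientation.

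In the rigid theory we can treat dyonic charges as well, regarding the membrane as a probe in a solution of \eqref{L3}. On such a solution $\Im\vec Y=\vec P$ holds as a superfield equation for all components of $\cV$. The associated symplectic vectors of forms obey
\begin{equation}
d\bF=P_xu_x\,,\qquad d\Sigma_x=\bF u_x+\epsilon_{xyz}P_yw_z\,,\qquad \Sigma_x\big|=dC_x\,.
\end{equation}

To see which charges are possible, take a worldvolume field strength with $d\cF=n_xu_x$ and the general Wess--Zumino form of the type \eqref{Omega},
\begin{equation}
\label{gen}
\Omega=\langle Q_x,\Sigma_x\rangle-\langle q,\bF\rangle\cF+\tfrac k2\cF^2\,.
\end{equation}
The real constants $\vec Q$, $q$, $\vec n$ and $k$ are arbitrary, and $\vec Q$ is the three-form charge. A Wess--Zumino form must be closed, with $\cF$ treated as an independent generator. We find
\begin{equation}
d\Omega=\langle Q_x-n_xq,\bF\rangle u_x+\epsilon_{xyz}\langle Q_x,P_y\rangle w_z+\big(kn_x-\langle q,P_x\rangle\big)u_x\cF\,.
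\end{equation}
The last term must vanish by itself. The $(1,4)$ part of the rest requires $\langle Q_x-n_xq,\cV\rangle=0$ for all $X$. Differentiating in $X$ and taking the imaginary part, we see that the magnetic components of $Q_x-n_xq$ vanish, because $\cN$ is invertible. The electric ones then vanish too. Closure thus requires
\begin{equation}
\label{adm}
\vec Q=q\,\vec n\,,\qquad \langle q,\vec P\rangle=k\,\vec n\,.
\end{equation}
Conversely, \eqref{adm} makes all three terms vanish, the middle one because $\vec n\times\vec n=0$.

When \eqref{adm} holds with $\vec Q\neq0$, the multiplets $Z=\langle q,\cV\rangle$ and $\vec G=\vec n$ satisfy $d\bF=kH$. Therefore \emph{a Wess--Zumino form \eqref{gen} with non-zero charge belongs to a $\kappa$-symmetric membrane if and only if \eqref{adm} holds.} The tension is $|\vec n|\,|\langle q,\cV\rangle|$, and the Chern--Simons level is fixed by the background parameters. Adding the coupling $\int\langle\vec Q,\vec C\rangle$ to \eqref{parent} gives the jump
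\begin{equation}
\label{jump}
\vec P\ \longrightarrow\ \vec P+q\,\vec n\,.
\end{equation}
Since $\langle q,q\rangle=0$, the condition \eqref{adm} is the same on both sides of the membrane.

\section{Membranes and partial supersymmetry breaking}
\label{sec:pb}

\subsection{Which parameters can change}

All $6N$ parameters of the rigid theory are integration constants, but \eqref{adm} restricts how they can change. Define
\begin{equation}
\vec c=\vec E_\Lambda\times\vec M^\Lambda\,,\qquad\text{or}\qquad c_x=\tfrac12\epsilon_{xyz}\langle P_y,P_z\rangle\,.
\end{equation}
We show that \emph{two sets of parameters are related by a finite chain of jumps \eqref{jump}, each obeying \eqref{adm}, if and only if they have the same $\vec c$.}

Under \eqref{jump} the change of $\vec c$ is exactly
\begin{equation}
\label{dc}
\Delta\vec c=\vec n\times\langle q,\vec P\rangle\,,
\end{equation}
and this vanishes by \eqref{adm}.

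For the converse, note that every jump can be reversed. Choose axes so that $\vec c=(0,0,c)$. Then $P_3$ is symplectically orthogonal to all the $P_x$. The membrane with $q=P_3$, $\vec n=(0,0,-1)$ and $k=0$ is allowed, and it sets $P_3$ to zero. If $c=0$, the vectors $P_1$ and $P_2$ can be removed in the same way, and we reach $\vec P=0$.

If $c\neq0$, the pair $(P_1,P_2/c)$ extends to a symplectic basis. Any two such pairs are thus related by ${\rm Sp}(2N,\mathbb{R})$. Now for any $q$ and any $k\neq0$, the choice $\vec n=\langle q,\vec P\rangle/k$ solves \eqref{adm}. It acts as the transvection
\begin{equation}
P_x\ \longrightarrow\ P_x+k^{-1}\langle q,P_x\rangle\,q\,.
\end{equation}
Transvections generate the symplectic group \cite{Artin}, and the claim follows.

\subsection{Consequences for the vacua}

The vector $\vec c$ is the constant term in the supercurrent algebra that makes partial breaking possible \cite{HP,FGP,ADFT}. In a vacuum $\delta\lambda^\Lambda=\frac i2\epsilon\hat Y^\Lambda$ and $\vec E_\Lambda=\cN_{\Lambda\Sigma}\vec D^\Sigma+\cR_{\Lambda\Sigma}\vec M^\Sigma$, which gives the known identity
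\begin{equation}
\tfrac12\cN_{\Lambda\Sigma}\,\hat Y^\Lambda\hat Y^{\Sigma\dagger}=V+\vec c\cdot\vec\sigma\,.
\end{equation}
The unbroken supersymmetries are the null vectors of this non-negative matrix. A vacuum thus preserves $\mathcal{N}=2$ exactly when $V=0$, which means $\vec P=0$. It preserves $\mathcal{N}=1$ exactly when $V=|\vec c\,|\neq0$.

It follows that no chain of these membranes joins an $\mathcal{N}=2$ vacuum to a partially broken one. Two partially broken vacua that are joined by such a chain have the same energy \eqref{V} and preserve the same supercharges.

For the one-multiplet model studied in \cite{CL}, in the notation of that paper, $|\vec c\,|=|m\xi|/\sqrt2$. This is the tension in front of its low energy Born--Infeld action. That tension is an integration constant, but the membranes cannot change it. This agrees with the interpretation of $\vec c$ as a space-filling brane charge \cite{DS}. By \eqref{dc}, the second condition in \eqref{adm} is the conservation of this charge. It is a rigid $\mathcal{N}=2$ counterpart of the Freed--Witten condition \cite{FW} and of the tadpole restrictions on $\mathcal{N}=1$ membranes found in \cite{LMMS}.

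\section{Conclusion}

We have shown that all Fayet--Iliopoulos parameters of rigid $\mathcal{N}=2$ vector multiplets arise from one supersymmetric three-form Lagrangian, for any prepotential, and that electric gaugings arise in the same way in off-shell supergravity. The same four-form that supplies the field strengths also supplies the Wess--Zumino term of a $\kappa$-symmetric membrane. In the rigid theory these membranes can change everything about the parameters except $\vec E_\Lambda\times\vec M^\Lambda$.

Some limits of these results should be stated. We established off-shell closure for the electric three-forms of Section~\ref{sec:sugra}, but only on-shell closure for the electric and magnetic ones together. For the same reason dyonic membranes were treated as probes. The necessity of \eqref{adm} was proved for Wess--Zumino forms of the type \eqref{gen}, so walls with other worldvolume fields or with attached space-filling branes are not excluded. Finally, Section~\ref{sec:pb} concerns real charges and does not assert that a static wall solution exists for each chain. Charge quantization, nucleation rates and a fully dyonic version of Section~\ref{sec:sugra} remain open.

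\appendix

\section{Component structure in flat superspace}
\label{app:flat}

For a chiral superfield with components \eqref{comp}, set
\begin{equation}
\bF=\Re\Big[Z\bar s-\tr(\psi^\dagger\tilde e\lambda)-\tfrac12\tr(\hat e\tilde e\phi)\Big]\,.
\end{equation}
We have $t\hat e=\psi\psi^\dagger$ and $t\tilde e=\tilde\psi^\dagger\tilde\psi$, so that $(d\bF)_{0,3}=0$. Since $\phi$ is traceless, $t\,\tr(\hat e\tilde e\phi)=2\tr(\psi^\dagger\tilde e\phi\psi)$. Therefore
\begin{equation}
\begin{aligned}
(d\bF)_{1,2}&=\Re\Big[\bar s\,e^a\partial_aZ+\tr(\psi^\dagger\tilde e\,\nabla\lambda)-\tr(\psi^\dagger\tilde e\phi\psi)\Big]\\
&=\Re\Big[\tfrac i2\tr(\psi^\dagger\tilde e\,\psi\hat Y)\Big]=\Im\vec Y\cdot\vec u\,.
\end{aligned}
\end{equation}
Thus $\vec K=\Im\vec Y$. If $\vec K$ is constant, the Lemma applied to $d\bF-\vec K\cdot\vec u$ gives $d\bF=\vec K\cdot\vec u$.

Next let $\vec G$ be constant. The $(2,3)$ part of \eqref{Sigma} is $t\Sigma_{3,1}=\bF_{1,1}H_{1,2}-\nabla\Sigma_{2,2}$. We evaluate it at $\psi=1$, with $\lambda=\lambda_0+\vec\lambda\cdot\vec\sigma$, and omit the complex conjugate terms. The right-hand side is
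\begin{equation}
(\lambda_0e^0-\lambda_ye^y)\,G_xe^x-\lambda_0G_x(e^0e^x-i\omega_x)=i\big(\lambda_0\vec G+i\vec\lambda\times\vec G\big)\cdot\vec\omega\,.
\end{equation}
This equals $t(i\zeta^a\vol_a)$ for the odd vector $\zeta^a=\frac12\tr(\psi^\dagger\sigma^a\lambda\hat G)$. Adding the conjugate gives the second term of \eqref{flatS}.

The coefficient of $\vol$ in $\Sigma_{4,0}$ is a Lorentz scalar linear in $\vec Y$, $\phi$, $\partial_aZ$ and their conjugates, so only $\vec Y$ can contribute. The terms of $\nabla\Sigma_{3,1}$ containing $\vec Y$ are
\begin{equation}
-\tfrac12\Re\tr(\psi^\dagger\sigma^a\psi\hat Y\hat G)\,\vol_a=-(\vec G\cdot\Re\vec Y)\,t\,\vol-(\vec K\times\vec G)\cdot\vec w\,.
\end{equation}
The last term reproduces $-\Xi_{3,2}$ in the $(3,2)$ part of \eqref{Sigma}. The first is cancelled by $\Sigma_{4,0}=\vec G\cdot\Re\vec Y\,\vol$. This completes the derivation of \eqref{flatS}.

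\section{Algebraic identities for the membrane}
\label{app:alg}

We use the frame of \eqref{eta}. There $L=Zg\sec\alpha\,e^0e^1e^2$, $\Pi=Z\sin\alpha\,e^0$ and $\cP_3=0$. Equation \eqref{euler} gives
\begin{equation}
\cP_0=Zg\sec\alpha\,e^1e^2\,,\quad \cP_1=-Zg\cos\alpha\,e^0e^2\,,\quad \cP_2=Zg\cos\alpha\,e^0e^1\,.
\end{equation}
Write the pull-back of $u_3$ as $-U^0e^0+U^1e^1+U^2e^2$. From \eqref{bil},
\begin{equation}
\begin{aligned}
2v^0&=|\psi_1|^2+|\psi_2|^2+|\psi_3|^2+|\psi_4|^2\,, & v^1+iv^2&=\bar\psi_1\psi_3+\bar\psi_2\psi_4\,,\\
2U^0&=|\psi_1|^2-|\psi_2|^2+|\psi_3|^2-|\psi_4|^2\,, & U^1+iU^2&=\bar\psi_1\psi_3-\bar\psi_2\psi_4\,,\\
2v^3&=|\psi_1|^2+|\psi_2|^2-|\psi_3|^2-|\psi_4|^2\,, & s&=\psi_1\psi_4-\psi_2\psi_3\,,
\end{aligned}
\end{equation}
and the pull-back of $\Phi_3$ is
\begin{equation}
(\psi_3\psi_4-\psi_1\psi_2)\,e^0e^1-i(\psi_1\psi_2+\psi_3\psi_4)\,e^0e^2+i(\psi_1\psi_4+\psi_2\psi_3)\,e^1e^2\,.
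\end{equation}
Insert these in \eqref{Q} and write $\cQ=Zg\,(\cQ_{12}e^1e^2+\cQ_{01}e^0e^1+\cQ_{02}e^0e^2)$. Then
\begin{align}
\cos\alpha\,\cQ_{12}&=v^0-\Re\big(ie^{i\alpha}\psi_1\psi_4+ie^{-i\alpha}\psi_2\psi_3\big)=\tfrac12\big(|\eta_1|^2+|\eta_2|^2\big)\,,\\
\cQ_{01}+i\cQ_{02}&=-i\cos\alpha\,(v^1+iv^2)-\sin\alpha\,(U^1+iU^2)+\bar\psi_1\bar\psi_2-\psi_3\psi_4\nonumber\\
&=\bar\psi_1\bar\psi_2-ie^{-i\alpha}\bar\psi_1\psi_3-ie^{i\alpha}\bar\psi_2\psi_4-\psi_3\psi_4=\eta_1\eta_2\,.
\end{align}
This is \eqref{Qsq}.

In the same frame $\hat\pi=-\sin\alpha$, and \eqref{Gamma} becomes
\begin{equation}
\Gamma\psi=-\sin\alpha\,\tilde\psi^\dagger-i\cos\alpha\,\sigma_3\tilde\psi^\dagger\sigma_3
=-i\begin{pmatrix}e^{-i\alpha}\bar\psi_4&e^{i\alpha}\bar\psi_3\\ e^{i\alpha}\bar\psi_2&e^{-i\alpha}\bar\psi_1\end{pmatrix}.
\end{equation}
Hence $\Gamma^2=1$, and $\Gamma\psi=\psi$ is equivalent to $\eta_1=\eta_2=0$. On this subspace $|\psi_1|=|\psi_4|$ and $|\psi_2|=|\psi_3|$, so that $v^3=U^0=0$. In addition,
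\begin{equation}
\begin{gathered}
v^1+iv^2=2i\cos\alpha\,\psi_3\psi_4\,,\qquad U^1+iU^2=-2\sin\alpha\,\psi_3\psi_4\,,\\
\Re s=-v^0\sin\alpha\,.
\end{gathered}
\end{equation}
It follows that $\iota_v\cF=g\tan\alpha\,(v^1e^2-v^2e^1)=g\,u_3$ and $\iota_v\Pi=Zv^0\sin\alpha=-Z\,\Re s$. These are the identities \eqref{id2}.

\end{document}
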